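\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Podd}{\mathcal P}
\title{Prime Triples and Interpolation on the Odd Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nelson recently proved that a map from the odd primes to an abelian
group is affine as soon as it preserves equal pair sums, and deduced
a conjecture of K\'atai and Phong. His proof applies the
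Green--Tao--Ziegler theorem on linear forms in primes to systems of
unbounded size. We give a short proof from the classical fact that
almost every pair of multiples of six occurs as the pair of gaps in
a triple of primes. The deduction needs one averaging step and one
auxiliary prime. We also prove the fact about triples, so that the
only substantial results quoted are the two textbook estimates behind
Vinogradov's three-primes theorem.
\end{abstract}
\noindent{\small\textit{2020 Mathematics Subject Classification.}
Primary 11P32; Secondary 11P55, 11B13, 11A25.\par}

\section{Introduction}
\label{sec:introduction}

The primes $5,23,29$ divide a length of $24$ as $18+6$, and the primes
$7,19,31$ divide it as $12+12$. Suppose that a map $g$ from a set of
primes to an abelian group \emph{preserves equal pair sums}, meaning that
\[
 p+q=p'+q'\quad\Longrightarrow\quad g(p)+g(q)=g(p')+g(q').
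\]
Then the increment of $g$ between two primes depends only on their
difference. If $\delta(a)$ is the increment across a gap of $6a$,
the two triples give
\[
 \delta(3)+\delta(1)=\delta(2)+\delta(2),\qquad\text{that is,}\qquad
 \delta(3)-\delta(2)=\delta(2)-\delta(1).
\]
We show that there are enough identities of this one kind to determine
$g$. The result is a simpler proof of the interpolation theorem of
Nelson \cite{Nelson}. Write $\Podd$ for the set of odd primes.

\begin{maintheorem}[Nelson's interpolation theorem]
\label{main:interpolation}
If $H$ is any abelian group and $g:\Podd\to H$ preserves equal pair
sums, then
\[
 g(p)=g(3)+\frac{p-3}{2}\bigl(g(5)-g(3)\bigr)\qquad(p\in\Podd).
\]
\end{maintheorem}

Call a pair $(a,b)$ of positive integers \emph{realized} if
$n-6a$, $n$, $n+6b$ are all prime for some $n$. One such $n$ is
enough. Let $E(N)$ count the pairs in $[1,N]^2$ that are not realized.

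\begin{proposition}[Almost all pairs are realized]\label{prop:triples}
For $N\ge2$ we have $E(N)\ll N^2/(\log N)^2$.
\end{proposition}

Given this bound, the proof is brief. By averaging, the step
$\delta(a+1)-\delta(a)$ takes a single value for all but
$O(N/(\log N)^2)$ integers $a\le N$. The primes outnumber these
exceptions. Hence two given primes congruent modulo $6$ can be measured
from a distant third prime in such a way that only ordinary steps
separate the two distances.

The proof in \cite[Sec.~6.1]{Nelson}, which is the only earlier one
we know, converts one list of $d$ primes into another through a cyclic
system of $3d$ linear forms in $d+1$ variables. Here $d$ grows with
the prime under consideration. Simultaneous prime values of the forms
are taken from the theorem of Green, Tao and Ziegler
\cite{GT10,GT12,GTZ12}, in the version of Tao and Ter\"av\"ainen
\cite{TT}. The present proof needs neither the cyclic system nor
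that theorem. Proposition~\ref{prop:triples} follows from Parseval's
identity and the standard major and minor arc estimates for a linear
exponential sum over primes.

As shown in \cite{Nelson}, Theorem~\ref{main:interpolation} gives the
odd-prime form of a conjecture of K\'atai and Phong
\cite[Conj.~1]{KP15}, as well as their conjecture on shifted prime
arguments \cite[Conj.~6]{KP15Problems}. We recover these consequences
and Nelson's computation of the universal relation groups. His
estimates for the growth of Betti numbers are separate results and
are not treated here.

Our ingredients have the following sources. The function induced on
differences, and its additivity along triples, were used by
Fiz Pontiveros \cite[Sec.~2]{FP} for random subsets of a cyclic group.
Conlon and Gowers \cite{CG} found the threshold in that problem, and
their proof also ends by passing from most elements to all elements.
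That an almost everywhere additive function has almost everywhere
constant increments is the idea behind de Bruijn's theorem on almost
additive functions \cite{dB} and the linearity test of
Blum--Luby--Rubinfeld \cite{BLR}. Treating the primes greater than
three first, and then using $3+7=5+5$ and $3+11=7+7$, follows
\cite{Nelson}. Proposition~\ref{prop:triples} is not new. It is a weak
case of the prime tuples conjecture on average, which goes back to
Lavrik \cite{Lavrik}; see Balog \cite{Balog} and Kawada \cite{Kawada}
for stronger results. Our proof of it is a standard circle-method
argument, arranged around an approximant of Heath-Brown \cite{HB}.
What we add is the deduction of Theorem~\ref{main:interpolation} from
this proposition.

Throughout, $p,q,r,\ell$ denote primes. The M\"obius, Euler, and
divisor functions are $\mu$, $\varphi$, and $\tau$, and
$e(\alpha)=e^{2\pi i\alpha}$. Implied constants are absolute.
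Section~\ref{sec:interpolation} proves
Theorem~\ref{main:interpolation} from Proposition~\ref{prop:triples}.
Section~\ref{sec:triples} proves the proposition, and
Section~\ref{sec:questions} records a question.

\section{Prime differences and interpolation}
\label{sec:interpolation}

Put $\Podd_{>3}=\Podd\setminus\{3\}$. We show that $g$ is affine on
each of the two residue classes of $\Podd_{>3}$ modulo $6$, with a
common slope. The prime $3$ then ties the two classes together.

\subsection{Increments across multiples of six}

\begin{lemma}\label{lem:increments}
Let $g:\Podd_{>3}\to H$ preserve equal pair sums. If $q$ and $p=q+6k$
belong to $\Podd_{>3}$ and $k\ge0$, then
\[
 g(p)-g(q)=k\bigl(g(11)-g(5)\bigr).
\]
\end{lemma}
\begin{proof}
We may assume $k\ge1$. If $a\ge1$ and $r,r+6a$ are prime, then both
exceed three, and we set
\[
 \delta(a)=g(r+6a)-g(r).
\]
This is independent of $r$, because $(r+6a)+r'=r+(r'+6a)$.
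If $(a,b)$ is realized, then $\delta$ is defined at $a$, $b$, and
$a+b$, and $\delta(a)+\delta(b)=\delta(a+b)$.

\emph{Almost all steps agree.}
Let $N$ be a large integer. For $1\le b\le N$, let $Z_b$ be the set
of $a\in[1,N]$ for which at least one of $(a+1,b)$ and $(a,b+1)$ is
not realized. Then $\sum_b|Z_b|\le2E(N+1)$. By
Proposition~\ref{prop:triples} we can fix $b$ with
$|Z_b|\ll N/(\log N)^2$. For $a\in[1,N]\setminus Z_b$,
\[
 \delta(a+1)+\delta(b)=\delta(a+b+1)=\delta(a)+\delta(b+1).
\]
Thus, with $c_N=\delta(b+1)-\delta(b)$,
\begin{equation}\label{eq:step}
 \delta(a+1)-\delta(a)=c_N\qquad(a\in[1,N]\setminus Z_b).
\end{equation}

\emph{One auxiliary prime.}
Keep $p$ and $q$ fixed. By the prime number theorem modulo $6$, the
number of $a\in[1,N-k]$ with $p+6a$ prime is asymptotic to
$3N/\log N$. At most $k|Z_b|\ll kN/(\log N)^2$ integers $a$ have one
of $a,a+1,\ldots,a+k-1$ in $Z_b$. For every sufficiently large $N$
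there is therefore a prime
\[
 r=p+6a=q+6(a+k)
\]
such that \eqref{eq:step} holds at each of $a,\ldots,a+k-1$.
Adding these $k$ equations gives
\[
 g(p)-g(q)=\bigl(g(r)-g(q)\bigr)-\bigl(g(r)-g(p)\bigr)
          =\delta(a+k)-\delta(a)=kc_N.
\]
The case $q=5$, $p=11$ shows that $c_N=g(11)-g(5)$ for every
sufficiently large $N$. Taking $N$ large enough for both pairs
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:interpolation}]
Put $t=g(5)-g(3)$. From $3+7=5+5$ and $3+11=7+7$ we obtain
$g(7)=g(3)+2t$ and $g(11)=g(3)+4t$. So the formula holds at $3,5,7$,
and $g(11)-g(5)=3t$. Any other odd prime is $p=q+6k$ with
$q\in\{5,7\}$ and $k\ge1$. Lemma~\ref{lem:increments} gives
\[
 g(p)=g(q)+3kt=g(3)+\frac{q-3+6k}{2}\,t=g(3)+\frac{p-3}{2}\,t.
 \qedhere
\]
\end{proof}

The argument never divides in $H$, so torsion in $H$ causes no
difficulty.

\subsection{The relation groups and shifted arguments}

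For a set $\mathcal A$ of primes, let $U_{\mathcal A}$ be the abelian
group with generators $[p]$, $p\in\mathcal A$, and relations
$[p]+[q]=[p']+[q']$ for $p+q=p'+q'$. The next two statements are
\cite[Thm.~6.2 and Cor.~6.3]{Nelson}, and their short deductions
follow that paper.

\begin{corollary}[The relation groups]
The group $U_{\Podd}$ is free on $[3],[5]$, and $U_{\Podd_{>3}}$ is
free on $[5],[7],[11]$.
\end{corollary}
\begin{proof}
Theorem~\ref{main:interpolation} and Lemma~\ref{lem:increments},
applied to $g(p)=[p]$, show that these elements generate. The
homomorphism $[p]\mapsto(1,p)$ sends $[3],[5]$ to independent
vectors. For $p>3$, let $\epsilon(p)$ be $1$ if $p\equiv1\pmod3$ and
$0$ otherwise. Since $p+q$ modulo $3$ determines
$\epsilon(p)+\epsilon(q)$, the rule $[p]\mapsto(1,p,\epsilon(p))$
defines a homomorphism on $U_{\Podd_{>3}}$. The images $(1,5,0)$,
$(1,7,1)$, $(1,11,0)$ are independent.
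\end{proof}

\begin{corollary}[Shifted prime arguments]
Let $u,v$ be positive integers, and let $f,g:\mathbb Z_{>0}\to H$
satisfy $f(p+q+u+v)=g(p+u)+g(q+v)$ for $p,q\in\Podd$. Then
\[
 g(p+u)=\frac{p-3}{2}\,g(5+u)-\frac{p-5}{2}\,g(3+u)\qquad(p\in\Podd).
\]
\end{corollary}
\begin{proof}
Comparing the hypothesis at $(3,q)$ and $(q,3)$ shows that
$g(q+v)-g(q+u)$ is constant on $\Podd$. Hence $p\mapsto g(p+u)$
preserves equal pair sums, and Theorem~\ref{main:interpolation} applies.
\end{proof}

\section{Prime triples with prescribed gaps}
\label{sec:triples}

To prove Proposition~\ref{prop:triples}, we replace the primes by a
sum of functions of small period. Lemma~\ref{lem:comparison} shows
that this changes the number of triples very little for most pairs
of gaps, and Lemma~\ref{lem:model} counts the triples after the
replacement.

Let $X$ be a large integer, and put $L=\log X$ and $Q=L^{20}$.
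For a finitely supported function $f$ on $\mathbb Z$, write
\[
 \widehat f(\alpha)=\sum_nf(n)e(n\alpha),\qquad
 T_f(x,y)=\sum_nf(n-x)f(n)f(n+y).
\]
Let $\theta(n)=\log n$ if $n\le X$ is prime, and $\theta(n)=0$
otherwise. Put $V(\beta)=\sum_{n=1}^Xe(n\beta)$, so that
$|V(\beta)|\le1/(2\|\beta\|)$, where $\|\beta\|$ is the distance to
the nearest integer.

We quote two estimates from Vaughan's book
\cite[Thm.~3.1 and Lemma~3.1]{Vaughan}. In both, $(j,d)=1$.
Vinogradov's bound states that if $1\le d\le X$ and
$|\alpha-j/d|\le d^{-2}$, then
\begin{equation}\label{eq:minor}
 \widehat\theta(\alpha)\ll
 L^4\bigl(Xd^{-1/2}+X^{4/5}+X^{1/2}d^{1/2}\bigr).
\end{equation}
The Siegel--Walfisz theorem gives a constant $c>0$ such that if
$1\le d\le Q$ and $|\alpha-j/d|\le Q/X$, then
\begin{equation}\label{eq:major}
 \widehat\theta(\alpha)=\frac{\mu(d)}{\varphi(d)}\,V(\alpha-j/d)
       +O\bigl(X\exp(-c\sqrt L)\bigr).
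\end{equation}

\subsection{A model for the primes}

Define
\[
 u_d(n)=\frac{\mu(d)}{\varphi(d)}
        \sum_{\substack{j\bmod d\\(j,d)=1}}e(-jn/d),\qquad
 \lambda(n)=\sum_{d\le Q}u_d(n)\quad(1\le n\le X),
\]
and set $\lambda=0$ outside $[1,X]$. The function $u_d$ is real, has
period $d$, and satisfies $|u_d|\le1$. It vanishes unless $d$ is
squarefree. For squarefree $d$, multiplicativity of Ramanujan sums gives
\begin{equation}\label{eq:local}
 u_d=\prod_{\ell\mid d}u_\ell,\qquad
 u_\ell(n)=\begin{cases}-1,&\ell\mid n,\\
                        1/(\ell-1),&\ell\nmid n.\end{cases}
\end{equation}
If a function bounded by $1$ has period $M$, then its sum over $Y$
consecutive integers is $Y$ times its mean, plus $O(M)$. We use this
observation in both of the following lemmas.

\begin{lemma}[Comparison with the model]\label{lem:comparison}
We have
\[
 \sum_{x,y\in\mathbb Z}\bigl|T_\theta(x,y)-T_\lambda(x,y)\bigr|^2
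 \ll X^4L^{-8}.
\]
\end{lemma}
\begin{proof}
\emph{The Fourier transforms.} We first show that
\begin{equation}\label{eq:uniform}
 \|\widehat\theta-\widehat\lambda\|_\infty\ll XL^{-6}.
\end{equation}
By definition, $\widehat\lambda(\alpha)$ is the sum of
$\mu(d)\varphi(d)^{-1}V(\alpha-j/d)$ over the reduced fractions $j/d$
modulo $1$ with $d\le Q$. There are at most $Q^2$ of these, and they
are at least $Q^{-2}$ apart. So all fractions other than the one
nearest to $\alpha$ contribute $O(Q^4)$ in total. If the nearest one
is within $Q/X$ of $\alpha$, its term is the main term of
\eqref{eq:major}, and the bound follows. Otherwise its term is
$O(X/Q)$. In that case Dirichlet's approximation theorem gives a
reduced fraction with $d\le X/Q$ and $|\alpha-j/d|\le Q/(dX)$, and
necessarily $d>Q$. Then \eqref{eq:minor} gives
$\widehat\theta(\alpha)\ll XL^4Q^{-1/2}=XL^{-6}$. This proves
\eqref{eq:uniform}.

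\emph{The norms.} Clearly $\|\theta\|_2^2\le XL^2$. The mean of
$u_du_{d'}$ is $\mu(d)^2/\varphi(d)$ if $d=d'$ and zero otherwise, so
\[
 \|\lambda\|_2^2=X\sum_{d\le Q}\frac{\mu(d)^2}{\varphi(d)}+O(Q^4)
 \ll X\log Q\ll XL^2.
\]

\emph{Parseval's identity.} For finitely supported $f_1,f_2,f_3$,
\[
 \sum_{x,y}\Bigl|\sum_nf_1(n-x)f_2(n)f_3(n+y)\Bigr|^2
 =\int_0^1\!\!\int_0^1
  \bigl|\widehat f_1(\alpha)\widehat f_2(-\alpha-\beta)
        \widehat f_3(\beta)\bigr|^2\,d\alpha\,d\beta.
\]
Any two of $\alpha$, $-\alpha-\beta$, $\beta$ can serve as coordinates
on $(\mathbb R/\mathbb Z)^2$. The integral is therefore at most
$\|\widehat f_i\|_\infty^2\prod_{s\ne i}\|f_s\|_2^2$ for each $i$.
The difference $T_\theta-T_\lambda$ is the sum of the three inner
sums with
\[
 (f_1,f_2,f_3)=(\theta-\lambda,\theta,\theta),\quad
 (\lambda,\theta-\lambda,\theta),\quad(\lambda,\lambda,\theta-\lambda).
\]
For each of them the integral is
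$O\bigl((XL^{-6})^2(XL^2)^2\bigr)=O(X^4L^{-8})$.
\end{proof}

\subsection{Counting triples in the model}

For positive integers $x,y$, let $\nu_\ell$ be the number of residue
classes modulo $\ell$ occupied by $(h_1,h_2,h_3)=(-x,0,y)$. The
singular series of this triple is
\[
 \mathfrak S(x,y)=\prod_\ell
   \Bigl(1-\frac{\nu_\ell}{\ell}\Bigr)\Bigl(1-\frac1\ell\Bigr)^{-3}.
\]

\begin{lemma}[The model count]\label{lem:model}
For positive integers $x,y$ with $x+y\le X$,
\[
 T_\lambda(x,y)=(X-x-y)\,\mathfrak S(x,y)
     +O\bigl(XL^{-10}\tau(x)\tau(y)\tau(x+y)\bigr).
\]
\end{lemma}
\begin{proof}
For a triple $\boldsymbol d=(d_1,d_2,d_3)$ of squarefree positive
integers, let $m(\boldsymbol d)$ be the mean of
$\prod_iu_{d_i}(n+h_i)$. Summing over $x<n\le X-y$ gives
\begin{equation}\label{eq:expansion}
 T_\lambda(x,y)=(X-x-y)\sum_{d_1,d_2,d_3\le Q}m(\boldsymbol d)+O(Q^6).
\end{equation}
By \eqref{eq:local} and the Chinese remainder theorem,
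\[
 m(\boldsymbol d)=\prod_\ell m_\ell\bigl(\{i:\ell\mid d_i\}\bigr),
 \qquad
 m_\ell(I)=\frac1\ell\sum_{n\bmod\ell}\ \prod_{i\in I}u_\ell(n+h_i).
\]
Here $m_\ell(\varnothing)=1$, and $m_\ell(I)=0$ if $|I|=1$. For the
four sets with $|I|\ge2$ we have $|m_\ell(I)|\le2/\ell$, since
$|u_\ell|$ has mean $2/\ell$. If $\ell$ does not divide $D=xy(x+y)$,
then it divides at most one $n+h_i$ for each $n$. For these four
sets we then have
\[
 |m_\ell(I)|\le\frac{3}{\ell(\ell-1)}+\frac1{(\ell-1)^2}\ll\ell^{-2}.
\]
Summing over all squarefree triples, we obtain
\begin{align*}
 \sum_{\boldsymbol d}|m(\boldsymbol d)|\operatorname{lcm}(\boldsymbol d)^{1/2}
 &=\prod_\ell\Bigl(1+\ell^{1/2}\sum_{I\ne\varnothing}|m_\ell(I)|\Bigr)\\
 &\ll\prod_{\ell\mid D}\bigl(1+8\ell^{-1/2}\bigr)
  \ll\prod_{\ell\mid D}2
  \le\tau(x)\tau(y)\tau(x+y).
\end{align*}
Every triple missing from \eqref{eq:expansion} has
$\operatorname{lcm}(\boldsymbol d)>Q$. Completing the sum there
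therefore changes it by $O(Q^{-1/2}\tau(x)\tau(y)\tau(x+y))$; this is
Rankin's trick. The completed sum is
\[
 \prod_\ell\sum_Im_\ell(I)
 =\prod_\ell\frac1\ell\sum_{n\bmod\ell}\
       \prod_{i=1}^3\bigl(1+u_\ell(n+h_i)\bigr)
 =\mathfrak S(x,y),
\]
because $1+u_\ell$ is zero on multiples of $\ell$ and
$(1-1/\ell)^{-1}$ elsewhere. Finally, $Q^{-1/2}=L^{-10}$ and
$Q^6\ll XL^{-10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triples}]
We may assume that $N$ is a large integer. Take $X=18N$ and
$(x,y)=(6a,6b)$ with $1\le a,b\le N$. Then $X-x-y\ge X/3$. Since
$\nu_2=\nu_3=1$ and $\nu_\ell\le3$,
\[
 \mathfrak S(x,y)\ge\sigma:=\prod_{\ell\ge5}
   \Bigl(1-\frac3\ell\Bigr)\Bigl(1-\frac1\ell\Bigr)^{-3}.
\]
The factors are positive and equal to $1+O(\ell^{-2})$, so $\sigma>0$.

We discard two sets of pairs. By Lemma~\ref{lem:comparison}, only
$O(X^2L^{-6})$ pairs have $|T_\theta-T_\lambda|>X/L$. Since
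$\sum_{n\le X}\tau(n)\ll XL$, only $O(XL^{-2})$ integers $n\le X$ have
$\tau(n)>L^3$, so only $O(X^2L^{-2})$ pairs have such an integer among
$x,y,x+y$. For every remaining pair, Lemma~\ref{lem:model} gives
\[
 T_\theta(6a,6b)\ge\frac{\sigma X}{3}-O(X/L)>0,
\]
and so $(a,b)$ is realized. Hence $E(N)\ll X^2L^{-2}\ll N^2/(\log N)^2$.
\end{proof}

\section{Further questions}
\label{sec:questions}

The proof above controls $g(p)$ through primes that may be much
larger than $p$. An affirmative answer to the following question
would give Theorem~\ref{main:interpolation} by induction on $p$.

\begin{question}
Is every prime $p\ge7$ of the form $q+q'-r$ with odd primes
$q,q',r<p$?
\end{question}

The answer is yes for all sufficiently large $p$ and, by computation,
for $p\le2\cdot10^7$; see \cite[Thm.~3]{KP15} and
\cite[Sec.~6]{Nelson}. Our argument does not address the range in
between.

\begin{thebibliography}{99}
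\small

\bibitem{Balog}
A.~Balog, The prime $k$-tuplets conjecture on average, in
\emph{Analytic Number Theory (Allerton Park, IL, 1989)},
Progr. Math. 85, Birkh\"auser, 1990, 47--75.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld, Self-testing/correcting with
applications to numerical problems,
\emph{J. Comput. System Sci.} \textbf{47} (1993), 549--595.

\bibitem{dB}
N.~G. de Bruijn, On almost additive functions,
\emph{Colloq. Math.} \textbf{15} (1966), 59--63.

\bibitem{CG}
D.~Conlon and W.~T. Gowers, Freiman homomorphisms on sparse random
sets, arXiv:1603.01734.

\bibitem{FP}
G.~Fiz Pontiveros, Freiman homomorphisms of random subsets of
$\mathbb Z_N$, arXiv:1004.3709.

\bibitem{GT10}
B.~Green and T.~Tao, Linear equations in primes,
\emph{Ann. of Math.} \textbf{171} (2010), 1753--1850.

\bibitem{GT12}
B.~Green and T.~Tao, The M\"obius function is strongly orthogonal to
nilsequences, \emph{Ann. of Math.} \textbf{175} (2012), 541--566.

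\bibitem{GTZ12}
B.~Green, T.~Tao, and T.~Ziegler, An inverse theorem for the Gowers
$U^{s+1}[N]$-norm, \emph{Ann. of Math.} \textbf{176} (2012), 1231--1372.

\bibitem{HB}
D.~R. Heath-Brown, The ternary Goldbach problem,
\emph{Rev. Mat. Iberoamericana} \textbf{1} (1985), 45--59.

\bibitem{KP15}
I.~K\'atai and B.~M. Phong, A consequence of the ternary Goldbach
theorem, \emph{Publ. Math. Debrecen} \textbf{86} (2015), 465--471.
Statements cited as reported in \cite{Nelson}.

\bibitem{KP15Problems}
I.~K\'atai and B.~M. Phong, Some unsolved problems on arithmetical
functions, \emph{Ann. Univ. Sci. Budapest. Sect. Comput.}
\textbf{44} (2015), 233--235.
Statement cited as reported in \cite{Nelson}.

\bibitem{Kawada}
K.~Kawada, The prime $k$-tuplets in arithmetic progressions,
\emph{Tsukuba J. Math.} \textbf{17} (1993), 43--57.

\bibitem{Lavrik}
A.~F. Lavrik, Distribution of $k$-twins of primes (in Russian),
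\emph{Dokl. Akad. Nauk SSSR} \textbf{132} (1960), 1258--1260.

\bibitem{Nelson}
M.~Nelson, Additive relations and Betti growth in Goldbach rings,
arXiv:2611.14580 (2026).

\bibitem{TT}
T.~Tao and J.~Ter\"av\"ainen, Quantitative bounds for Gowers uniformity
of the M\"obius and von Mangoldt functions, arXiv:2107.02158.

\bibitem{Vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed.,
Cambridge Tracts in Math. 125, Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
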